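\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}

\begin{document}
\title[Asymptotically nonexpansive mappings]{A short proof of the super fixed
point theorem for asymptotically nonexpansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wi\'{s}nicki's theorem that the super fixed point
property for nonexpansive mappings is equivalent to the one for asymptotically
nonexpansive mappings in the intermediate sense. The hypothesis is applied
once, to a single explicit nonexpansive mapping. Neither weak compactness nor
a common fixed point theorem is needed. For commuting families, the same
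construction and Bruck's theorem show that the common fixed points form a
nonempty nonexpansive retract.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty bounded closed convex subset of a Banach space $X$. A
mapping $T:C\rightarrow C$ is nonexpansive if it does not increase distances,
and $X$ has the fixed point property (FPP) if all such mappings, on all such
sets, have fixed points. Goebel and Kirk \cite{GoKi} called $T$
asymptotically nonexpansive if each iterate $T^{n}$ is $k_{n}$-Lipschitz,
where $k_{n}\rightarrow 1$. They proved that $T$ then has a fixed point when
$X$ is uniformly convex. Their theorem was later extended to nearly uniformly
convex spaces \cite{Xu} and to spaces with uniform normal structure
\cite{KiXu}.

A different approach starts from the super fixed point property (SFPP), which
requires FPP of every Banach space finitely representable in $X$. Kirk,
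Martinez Ya\~{n}ez and Shin \cite{KiMaSh} deduced from SFPP that
asymptotically nonexpansive mappings have approximate fixed points.
Wi\'{s}nicki \cite{Wi} obtained exact fixed points, even for the wider class
of mappings which are asymptotically nonexpansive in the intermediate sense.
His proof gets weak compactness from a theorem of van Dulst and Pach
\cite{DuPa} and applies Bruck's common fixed point theorem \cite{Br} to an
uncountable family of mappings in an ultrapower. A diagonal argument then
gives a point of $C$ whose orbit eventually stays close to it. Repeating this
on a sequence of invariant sets produces a Cauchy sequence, whose limit is
fixed. We know of no other proof in the literature.

In Section 2 we prove Wi\'{s}nicki's theorem without any of these steps. We
let
\begin{equation*}
(Sf)(n_{1},n_{2},\ldots )=T^{\,n_{2}-n_{1}+1}f(n_{2},n_{3},\ldots )
\end{equation*}
act on $C$-valued functions of finitely many integer variables. Measured by
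iterated ultralimits, $S$ is nonexpansive, and each fixed point of its
extension to the completion yields a fixed point of $T$. Section 3 treats
commuting families and answers the question with which \cite{Wi} ends. Only
there do we use \cite{Br} and \cite{DuPa}.

The observation that high powers of $T$ induce nonexpansive mappings in an
ultrapower is taken from \cite{KiMaSh, Wi}. Iterated ultrapowers are classical
in model theory (see \cite{ChKe}), and the shift invariance we use is familiar
from the spreading models of Brunel and Sucheston \cite{BrSu}. One step of
Lemma \ref{key} imitates the proof of Kolmogorov's zero-one law. Our
contribution is the mapping $S$ and the way back from its fixed points to $C$.

\section{Main result}

A Banach space $Y$ is finitely representable in $X$ if, for every
$\varepsilon >0$, each finite dimensional subspace of $Y$ is
$(1+\varepsilon )$-isomorphic to a subspace of $X$. This relation is
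transitive. For an ultrafilter $\U$ on a set $\Omega$, the ultrapower
$(X)_{\U}$ is the Banach space of bounded functions $f:\Omega \rightarrow X$
with the norm
\begin{equation*}
\Vert f\Vert _{\U}=\lim_{\omega \rightarrow \U}\Vert f(\omega )\Vert ,
\end{equation*}
functions at distance zero being identified. We regard $X$ as the closed
subspace of constants. The only result quoted in our proof is the following
standard fact (see \cite[Section 6]{He}).

\begin{theorem}
\label{fr}Every ultrapower of $X$ is finitely representable in $X$.
\end{theorem}

For $T:C\rightarrow C$ and $n\in \N=\{0,1,\ldots \}$ put
\begin{equation}
\delta _{n}=\sup_{x,y\in C}(\Vert T^{n}x-T^{n}y\Vert -\Vert x-y\Vert )\in
[0,\diam C].  \label{delta}
\end{equation}
As in \cite{Wi}, we call $T$ asymptotically nonexpansive in the intermediate
sense if it is continuous and $\delta _{n}\rightarrow 0$. (The notion goes
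back to \cite{BrKuRe}, where uniform continuity is required.) Fix such a
mapping $T$ and a free ultrafilter $p$ on $\N$.

Let $\Omega $ be the set of nondecreasing sequences
$\n=(n_{1},n_{2},\ldots )$ in $\N$, and let $\sigma \n=(n_{2},n_{3},\ldots )$
be the shift. A cylinder function is a function on $\Omega $ which depends on
finitely many coordinates. Choose an ultrafilter $\U$ on $\Omega $ such that
\begin{equation}
\lim_{\n\rightarrow \U}h(\n)=\lim_{n_{1}\rightarrow p}\cdots
\lim_{n_{k}\rightarrow p}h(n_{1},\ldots ,n_{k})  \label{lim}
\end{equation}
for every $k$ and every bounded real $h$ depending only on
$n_{1},\ldots ,n_{k}$. Such a $\U$ exists: the right-hand side is the limit
along the $k$-fold product of $p$ and does not change when $k$ is increased,
so the product ultrafilters together generate a filter on $\Omega $, and any
ultrafilter containing it will do. Renaming the variables in (\ref{lim}) gives
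\begin{equation}
\lim_{\n\rightarrow \U}h(\sigma \n)=\lim_{\n\rightarrow \U}h(\n)
\label{shift}
\end{equation}
for these functions $h$.

Let $D$ be the closure in $(X)_{\U}$ of the set of $C$-valued cylinder
functions. It is bounded, closed and convex, and it contains $C$. For a
$C$-valued cylinder function $f$, define two more by
\begin{equation*}
(Sf)(\n)=T^{\,n_{2}-n_{1}+1}f(\sigma \n),\qquad (Gf)(\n)=T^{\,n_{1}}f(\n).
\end{equation*}
By (\ref{delta}), (\ref{lim}) and (\ref{shift}),
\begin{align*}
\Vert Sf-Sg\Vert _{\U}& \leq \Vert f-g\Vert _{\U}+\lim_{n_{1}\rightarrow
p}\lim_{n_{2}\rightarrow p}\delta _{n_{2}-n_{1}+1}=\Vert f-g\Vert _{\U}, \\
\Vert Gf-Gg\Vert _{\U}& \leq \Vert f-g\Vert _{\U}+\lim_{n_{1}\rightarrow
p}\delta _{n_{1}}=\Vert f-g\Vert _{\U}.
\end{align*}
So $S$ and $G$ are well defined on equivalence classes and extend to
nonexpansive mappings $S,G:D\rightarrow D$. The exponents were chosen so that
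$n_{1}$ cancels:
\begin{equation*}
(GSf)(\n)=T^{\,n_{2}+1}f(\sigma \n)=T\big((Gf)(\sigma \n)\big).
\end{equation*}
Iterating, we get the pointwise identity
\begin{equation}
(GS^{k}f)(\n)=T^{k}\big((Gf)(\sigma ^{k}\n)\big),\qquad k\in \N,  \label{tel}
\end{equation}
for every $C$-valued cylinder function $f$.

\begin{lemma}
\label{key}If $y\in D$ and $Sy=y$, then $x=Gy$ belongs to $C$ and $Tx=x$.
\end{lemma}

\begin{proof}
Let $\varepsilon >0$. Take a $C$-valued cylinder function $f$ with
$\Vert f-y\Vert _{\U}<\varepsilon $ and put $g_{k}=GS^{k}f$. Since $GS^{k}$
is nonexpansive and sends $y$ to $x$,
\begin{equation}
\Vert g_{k}-x\Vert _{\U}<\varepsilon \qquad \text{for all }k\in \N.
\label{near}
\end{equation}

Choose $m$ such that $g_{0}$ depends only on $n_{1},\ldots ,n_{m}$. By
(\ref{tel}), $g_{m}$ depends only on $n_{m+1},\ldots ,n_{2m}$. Taking the $m$
inner limits in (\ref{lim}) first, we find
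\begin{equation*}
\lim_{n_{1}\rightarrow p}\cdots \lim_{n_{m}\rightarrow p}\Vert
g_{0}(n_{1},\ldots ,n_{m})-g_{m}\Vert _{\U}=\Vert g_{0}-g_{m}\Vert _{\U
}<2\varepsilon ,
\end{equation*}
where on the left the point $g_{0}(n_{1},\ldots ,n_{m})\in C$ is regarded as
a constant function. Hence some $c\in C$ satisfies
$\Vert c-g_{m}\Vert _{\U}<2\varepsilon $, and so
$\Vert c-x\Vert _{\U}<3\varepsilon $. As $\varepsilon $ is arbitrary and $C$
is closed in $(X)_{\U}$, it follows that $x\in C$.

Now (\ref{tel}), (\ref{delta}) and (\ref{shift}) give, for every $k$,
\begin{equation*}
\Vert T^{k}x-g_{k}\Vert _{\U}\leq \delta _{k}+\lim_{\n\rightarrow \U}\Vert
x-g_{0}(\sigma ^{k}\n)\Vert =\delta _{k}+\Vert x-g_{0}\Vert _{\U}.
\end{equation*}
By (\ref{near}), $\Vert T^{k}x-x\Vert <\delta _{k}+2\varepsilon $. Letting
$\varepsilon \rightarrow 0$ we get $\Vert T^{k}x-x\Vert \leq \delta _{k}$.
Thus $T^{k}x\rightarrow x$, and continuity yields $Tx=\lim_{k}T^{k+1}x=x$.
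\end{proof}

The next two statements are Theorems 2.3 and 2.4 of \cite{Wi}.

\begin{theorem}
\label{main}Let $C$ be a nonempty bounded closed convex subset of a Banach
space $X$ with SFPP. If $T:C\rightarrow C$ is asymptotically nonexpansive in
the intermediate sense, then $T$ has a fixed point.
\end{theorem}

\begin{proof}
By Theorem \ref{fr}, $(X)_{\U}$ has FPP. So $S:D\rightarrow D$ has a fixed
point, and Lemma \ref{key} applies.
\end{proof}

\begin{theorem}
\label{equiv}For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has SFPP;
\item[(ii)] in every Banach space finitely representable in $X$, each
self-mapping of a nonempty bounded closed convex set which is asymptotically
nonexpansive in the intermediate sense has a fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
By transitivity, SFPP passes to every space finitely representable in $X$, so
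Theorem \ref{main} shows that (i) implies (ii). Conversely, a nonexpansive
mapping is continuous and has $\delta _{n}=0$ for all $n$, so (ii) implies
(i).
\end{proof}

As noted in \cite{Wi}, these theorems cover uniformly nonsquare and uniformly
noncreasy spaces, which have SFPP by \cite{GLM} and \cite{Pr}. A recent
preprint \cite{OA} announces that every real reflexive space has FPP. Granting
this, they cover all real superreflexive spaces. None of our proofs uses
\cite{OA}.

\section{Common fixed points}

The construction adapts to commuting families. Here, as in \cite{Wi}, we use
two further results. First, SFPP implies that every space finitely
representable in $X$ is reflexive \cite[Th. 3.2]{DuPa}. The second is a special
case of \cite[Th. 1]{Br}. A subset of $K$ is called a nonexpansive retract of
$K$ if some nonexpansive mapping of $K$ onto it fixes each of its points.

\begin{theorem}[Bruck]
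\label{bruck}Let $K$ be a nonempty weakly compact convex subset of a Banach
space with FPP. The common fixed points of any commuting family of nonexpansive
self-mappings of $K$ form a nonempty nonexpansive retract of $K$.
\end{theorem}

The existence part of the next theorem is \cite[Th. 3.3]{Wi}.

\begin{theorem}
\label{common}Let $C$ be a nonempty bounded closed convex subset of a Banach
space $X$ with SFPP. Let $\{T_{t}:t\in I\}$ be a commuting family of
self-mappings of $C$, each asymptotically nonexpansive in the intermediate
sense. Then their common fixed points form a nonempty nonexpansive retract of
$C$.
\end{theorem}

\begin{proof}
We replace $\N$ by the set $\mathcal{A}$ of finitely supported functions
$n:I\rightarrow \N$, added and ordered pointwise. Let $e_{t}$ be the indicator
of $\{t\}$, put $T^{n}=\prod_{t}T_{t}^{n(t)}$, and define $\delta _{n}$ by
(\ref{delta}). Then $\delta _{m+n}\leq \delta _{m}+\delta _{n}$. The sets
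\begin{equation*}
\{n\in \mathcal{A}:n\geq a,\ \delta _{n-a}<\eta \},\qquad a\in \mathcal{A},\
\eta >0,
\end{equation*}
have the finite intersection property. Indeed, let a finite set $E\subset I$
contain the support of $a$ and put $n=N\sum_{t\in E}e_{t}$. For large $N$ we
have $n\geq a$, and
\begin{equation*}
\delta _{n-a}\leq \sum_{t\in E}\delta _{(N-a(t))e_{t}}\rightarrow 0\qquad
\text{as }N\rightarrow \infty ,
\end{equation*}
and one $E$ serves for finitely many $a$. Let $p$ be an ultrafilter on
$\mathcal{A}$ containing all these sets. Taking $a=0$ gives
$\lim_{n\rightarrow p}\delta _{n}=0$. Since $n_{1}\geq e_{t}$ for $p$-almost
all $n_{1}$, taking $a=n_{1}-e_{t}$ gives
\begin{equation*}
\lim_{n_{1}\rightarrow p}\lim_{n_{2}\rightarrow p}\delta
_{n_{2}-n_{1}+e_{t}}=0.
\end{equation*}

Define $\Omega $, $\U$, $D$ and $G$ as in Section 2, with $\mathcal{A}$ in
place of $\N$, and let
\begin{equation*}
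(S_{t}f)(\n)=T^{\,n_{2}-n_{1}+e_{t}}f(\sigma \n).
\end{equation*}
By the two limits above, $G$ and all $S_{t}$ extend to nonexpansive
self-mappings of $D$. Identity (\ref{tel}) holds for $S_{t}$ and $T_{t}$, and
hence so does Lemma \ref{key}, with $\delta _{ke_{t}}$ replacing $\delta _{k}$
in its proof. The mappings $S_{t}$ commute, because for cylinder functions
\begin{equation*}
(S_{s}S_{t}f)(\n)=T^{\,n_{3}-n_{1}+e_{s}+e_{t}}f(\sigma ^{2}\n).
\end{equation*}

The space $(X)_{\U}$ is reflexive and has FPP. Thus $D$ is weakly compact, and
Theorem \ref{bruck} provides a nonexpansive retraction $R$ of $D$ onto the set
of common fixed points of the $S_{t}$. By Lemma \ref{key}, the nonexpansive
mapping $GR$ sends $C$ into the set of common fixed points of the $T_{t}$. If
$x$ lies in the latter set, then the constant function $x$ is fixed by $G$ and
by every $S_{t}$, so $GRx=x$. Hence $GR|_{C}$ is the required retraction.
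\end{proof}

\begin{remark}
Dom\'{\i}nguez Benavides and Lorenzo Ram\'{\i}rez \cite[Th. 4]{DoLo} obtained
such a retraction for commuting asymptotically nonexpansive mappings under a
different hypothesis, the $(\omega )$-fixed point property. The closing remark
of \cite{Wi} asks whether SFPP suffices. Theorem \ref{common} shows that it
does.
\end{remark}

\end{document}
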